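# A short proof of the Florit–de Freitas theorem on deformations of hyperbolic submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florit and de Freitas proved that the local hyperbolic isometric deformations of a nowhere flat hyperbolic submanifold $M^n\subset\mathbb R^{n+2}$ are parametrized by pairs of functions of one variable that satisfy a single differential equation. We give a short proof. We keep the normal bundle and the second fundamental form fixed, and take the metric of the normal bundle as the unknown. The Gauss and Codazzi equations become linear conditions on this metric, and the remaining equation is one entry of the normal curvature matrix.

## 1. Introduction

Rank two Euclidean submanifolds of codimension two fall, apart from degenerate cases, into three classes: elliptic, parabolic and hyperbolic. Deformations in the first two classes were studied by Dajczer–Florit [DF] and Dajczer–Morais [DM]. The moduli space of deformations in the hyperbolic class is the main result of Florit and de Freitas [FF, Theorem 21]. For analogous results on hypersurfaces, see [DFT1, DFT2, G].

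The only proof I know of that theorem is the original one. It has three stages.

1. The data are projected to the leaf space of the relative nullity foliation, and coordinates are constructed there [FF, Propositions 11 and 12]. This uses the Codazzi and Ricci equations along the leaves, two projectability criteria from [DFT2], and an integrability check for an overdetermined first order system.
2. An immersion is encoded by five functions. The fundamental equations are shown to be equivalent to the invariance of six nonlinear expressions in them [FF, Proposition 20].
3. This system of six equations is reduced to one.

**What is new.** The theorem is that of [FF], with the same hypotheses, parameters and equation. The proof is new, and differs in two ways.

- The first stage needs no computation. All the data are defined by the Gauss map, so they already live on the leaf space (Lemma 1).
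- The six invariants are not needed. Every hyperbolic deformation can be viewed as having the same second fundamental form, with a different metric $h$ on the normal bundle. In a natural frame, the Gauss equation fixes the off-diagonal entry of $h$. The Codazzi equation gives one linear ordinary differential equation for each diagonal entry. The Ricci equation is the equation of the theorem.

The proof also shows explicitly that the parametrization is bijective on congruence classes. It uses no result of [FF], and its only substantial tool is the fundamental theorem of submanifolds. Section 4, which is not needed for the main theorem, gives a short proof of the polar parametrization [FF, Theorem 16].

Some ingredients are borrowed. Working on the Gauss image goes back to Sbrana; see [DG]. The splitting tensor argument in Step 1 is standard; compare [DFT2, FF]. Describing a deformation by a Gram matrix of normal vectors is close in spirit to Guajardo's treatment of hypersurfaces [G].

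## 2. Setting and statement

Everything is smooth. Let $f:M^n\to\mathbb R^{n+2}$ be an isometric immersion, with normal bundle $N$, normal connection $\nabla^\perp$, second fundamental form $\alpha$ and shape operators $A_\xi$. Let $\Delta=\{X:\alpha(X,\cdot)=0\}$ be its relative nullity. The immersion is *hyperbolic* if the following two conditions hold.

**(H1)** At every point, $\Delta^\perp$ has a basis $Y_1,Y_2$ such that $\alpha(Y_1,Y_2)=0$ and $\alpha(Y_1,Y_1),\alpha(Y_2,Y_2)$ are linearly independent.

**(H2)** At a dense set of points, some *splitting tensor*
$$C_T:\Delta^\perp\to\Delta^\perp,\qquad C_TX=-(\nabla_XT)_{\Delta^\perp}\qquad(T\in\Delta),$$
is not a multiple of the identity.

This is the definition used in [FF]. Condition (H2) is the usual form of "nowhere surface-like": no open piece of $f$ is a cylinder over a surface or over a cone on a spherical surface (see [DFT1, Lemma 6]). Condition (H1) says that $f$ has rank two, that $\alpha:S^2\Delta^\perp\to N$ is onto, and that its kernel is spanned by an indefinite tensor, the symmetric product $Y_1\cdot Y_2$. The lines $\mathbb RY_i$ are the two distinct factors of this tensor, so they are locally smooth.

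Let $\xi_i$ be the unit normal orthogonal to $\alpha(Y_i,Y_i)$, with its sign chosen so that $A_{\xi_i}\ge0$. Then $\ker A_{\xi_i}=\Delta\oplus\mathbb RY_i$, and $\pm\xi_1,\pm\xi_2$ are the only unit normals whose shape operators have rank one.

**Lemma 1.** *Assume (H1). Around every point there are coordinates $(u,v,t_1,\dots,t_{n-2})$, ranging over a product of intervals, such that the maps $\xi_i:M\to\mathbb R^{n+2}$ depend only on $(u,v)$, and*
$$\ker A_{\xi_1}=\ker dv,\qquad \ker A_{\xi_2}=\ker du .$$

*Proof.* The Gauss map $x\mapsto N_x$ has differential $X\mapsto(\xi\mapsto-f_*A_\xi X)$, whose kernel is $\Delta$. By the constant rank theorem, locally $M=L\times F$, where $L$ is a surface, $F$ is a box in $\mathbb R^{n-2}$, and the plane $N_{(y,t)}=N_y$ does not depend on $t\in F$.

For a normal field $\xi=\xi(y)$, the form $-f_*A_\xi$ is the component of $d\xi$ orthogonal to $N_y$. This is a vector-valued 1-form on $L$, so its rank and kernel do not depend on $t$. Hence the set $\{\pm\xi_1,\pm\xi_2\}$ is independent of $t$, and by continuity so is each $\xi_i$. For the same reason, $\ker A_{\xi_1}$ and $\ker A_{\xi_2}$ are the preimages of two transverse line fields on $L$. Take $v$ and $u$ to be regular local first integrals of these line fields. ∎

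The problem is local, so **from now on $M$ is such a coordinate box.**

Let $\theta\in(0,\pi)$ be the angle between $\xi_1$ and $\xi_2$, and put $c=\cos\theta$. Orient $N$ by $(\xi_1,\xi_2)$, and let $\eta_i$ be $\xi_i$ rotated by $\pi/2$. These objects depend only on $(u,v)$. Since $\alpha(Y_i,Y_i)$ is parallel to $\eta_i$,
$$\alpha=a\,du^2\,\eta_1+b\,dv^2\,\eta_2,\qquad \langle\eta_1,\eta_2\rangle=c, \tag{1}$$
where $a,b$ are nowhere vanishing functions on $M$. With $\omega=du\wedge dv$, it follows that for any metric $h$ on $N$,
$$h(\alpha(X,W),\alpha(Y,Z))-h(\alpha(X,Z),\alpha(Y,W))=ab\,h(\eta_1,\eta_2)\,\omega(X,Y)\,\omega(W,Z). \tag{2}$$
For the Euclidean metric, this is the curvature tensor of $M$.

Assume that $M$ is nowhere flat. By (2), $c$ never vanishes, and $\Delta$ is the nullity of the curvature tensor. The *main symbols* of $f$ are the following functions of $(u,v)$:
$$\Lambda^u=\cot\theta\,\langle\nabla^\perp_u\xi_2,\eta_2\rangle,\qquad \Lambda^v=-\cot\theta\,\langle\nabla^\perp_v\xi_1,\eta_1\rangle .$$
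We have $\nabla^\perp\eta_i=-\langle\nabla^\perp\xi_i,\eta_i\rangle\xi_i$, as well as $\sin\theta\,\xi_1=c\eta_1-\eta_2$ and $\sin\theta\,\xi_2=\eta_1-c\eta_2$. So the definition can be rewritten as
$$\nabla^\perp_u\eta_2=\Lambda^u\Big(\eta_2-\frac{\eta_1}{c}\Big),\qquad \nabla^\perp_v\eta_1=\Lambda^v\Big(\eta_1-\frac{\eta_2}{c}\Big). \tag{3}$$

Fix any primitives $\int\Lambda^u du$ and $\int\Lambda^v dv$ on the $(u,v)$-rectangle. For functions $U(u)$ and $V(v)$, put
$$\tau^u=1+Ve^{2\int\Lambda^udu},\qquad \tau^v=1+Ue^{2\int\Lambda^vdv}. \tag{4}$$
When
$$\tau^u>0,\qquad\tau^v>0,\qquad\tau^u\tau^v>c^2, \tag{5}$$
define
$$\rho_{UV}=\frac12\ln\Big(\frac{\tau^u\tau^v}{c^2}-1\Big),\qquad 
H_{UV}(\rho)=\rho_{uv}+\frac{c^2}{\tau^u\tau^v}\rho_u\rho_v-\frac{\Lambda^v}{\tau^v}\rho_u-\frac{\Lambda^u}{\tau^u}\rho_v .$$
Here superscripts $u,v$ are labels, and subscripts $u,v$ are derivatives.

**Theorem 2** (Florit–de Freitas). *Let $f:M^n\to\mathbb R^{n+2}$ be hyperbolic and nowhere flat, with $M$ a coordinate box as above. The congruence classes of hyperbolic isometric immersions $\hat f:M^n\to\mathbb R^{n+2}$ are in bijection with*
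$$\mathcal D_f=\{(U,V):\ (5)\text{ holds and }H_{UV}(\rho_{UV})=H_{00}(\rho_{00})\}.$$
*The pair corresponding to $\hat f$ is determined from its second fundamental form $\hat\alpha$ by*
$$\tau^u=\frac{|\hat\alpha(\partial_v,\partial_v)|^2}{|\alpha(\partial_v,\partial_v)|^2},\qquad
\tau^v=\frac{|\hat\alpha(\partial_u,\partial_u)|^2}{|\alpha(\partial_u,\partial_u)|^2}. \tag{6}$$

By (6), $f$ corresponds to $(0,0)$, and the bijection commutes with restriction to smaller boxes. So it also describes germs of immersions at any point.

## 3. Proof of Theorem 2

We use the fundamental theorem of submanifolds in the following form [DT, Chapter 1]. Let $E$ be a rank two vector bundle over a simply connected Riemannian manifold $M^n$. Let $h$ be a positive definite metric on $E$, let $D$ be a connection with $Dh=0$, and let $\beta$ be a symmetric $E$-valued bilinear form on $TM$. Define $A^h_\xi$ by $\langle A^h_\xi X,Y\rangle=h(\beta(X,Y),\xi)$. Then $(E,h,D,\beta)$ is isomorphic to the normal data of an isometric immersion into $\mathbb R^{n+2}$ if and only if
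$$\begin{aligned}
\langle R(X,Y)Z,W\rangle&=h(\beta(X,W),\beta(Y,Z))-h(\beta(X,Z),\beta(Y,W))&&\text{(Gauss)},\\
(D_X\beta)(Y,Z)&=(D_Y\beta)(X,Z)&&\text{(Codazzi)},\\
R^D(X,Y)\xi&=\beta(X,A^h_\xi Y)-\beta(A^h_\xi X,Y)&&\text{(Ricci)}.
\end{aligned}$$
Two isometric immersions are congruent if and only if their normal data are isomorphic.

### Step 1. The second fundamental form can be kept fixed

Let $\hat f$ be hyperbolic, with normal bundle $\hat N$. Its relative nullity has dimension $n-2$ and lies in the nullity of the curvature tensor, so it equals $\Delta$. For $T\in\Delta$ and a basis $X,Y$ of $\Delta^\perp$, the Codazzi equation with $Z=T$ says that both $\alpha$ and $\hat\alpha$ annihilate the symmetric tensor
$$C_TX\cdot Y-X\cdot C_TY .$$
If $C_T$ is not a multiple of the identity, this tensor is nonzero, so by (H1) it is a nonzero multiple of $Y_1\cdot Y_2$. By (H2) and continuity, $\hat\alpha(Y_1,Y_2)=0$ everywhere.

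Thus the surjections $\alpha:S^2\Delta^\perp\to N$ and $\hat\alpha:S^2\Delta^\perp\to\hat N$ have the same kernel. Hence $\hat\alpha=\Phi\circ\alpha$ for a unique bundle isomorphism $\Phi:N\to\hat N$. Pull back the metric and connection of $\hat N$ by $\Phi$. This gives a pair $(h,D)$ on $N$, with $Dh=0$, such that $(N,h,D,\alpha)$ satisfies the three equations.

Conversely, every such pair comes from an isometric immersion. That immersion is hyperbolic, because (H1) and (H2) involve neither $h$ nor $D$. Distinct pairs give noncongruent immersions, because the only automorphism of $N$ that fixes $\alpha$ is the identity. It remains to find all such pairs $(h,D)$.

### Step 2. The Gauss equation

By (2), the Gauss equation says exactly that $h(\eta_1,\eta_2)=c$. So in the frame $\eta_1,\eta_2$,
$$h=\begin{pmatrix}\tau^v&c\\ c&\tau^u\end{pmatrix},$$
where for now $\tau^u,\tau^v$ are unknown functions on $M$. By (1), they are the ratios (6). Positive definiteness of $h$ is condition (5).

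### Step 3. The Codazzi equation

Put $B=D-\nabla^\perp$. After subtracting the Codazzi equation of $f$, the Codazzi equation for $D$ becomes
$$B_X\alpha(Y,Z)=B_Y\alpha(X,Z).$$
This is trivial for $Z\in\Delta$. By (1), for $Z=\partial_u$ it says that $B_X\eta_1=0$ for all $X\in\ker du$. For $Z=\partial_v$ it says that $B_X\eta_2=0$ for all $X\in\ker dv$. By Lemma 1 and (3), the Codazzi equation is therefore equivalent to
$$D_{t_j}\eta_1=D_{t_j}\eta_2=0,\qquad D_u\eta_2=\Lambda^u\Big(\eta_2-\frac{\eta_1}{c}\Big),\qquad D_v\eta_1=\Lambda^v\Big(\eta_1-\frac{\eta_2}{c}\Big). \tag{7}$$
Only $D_u\eta_1$ and $D_v\eta_2$ are left free.

Now impose $Dh=0$. The equations $D_{t_j}h=0$ say that $\tau^u,\tau^v$ depend only on $(u,v)$. The equations $(D_uh)(\eta_2,\eta_2)=0$ and $(D_vh)(\eta_1,\eta_1)=0$ read
$$\partial_u\tau^u=2\Lambda^u(\tau^u-1),\qquad \partial_v\tau^v=2\Lambda^v(\tau^v-1).$$
Their general solution is (4). The remaining four components of $Dh=0$ prescribe the $h$-inner products of $D_u\eta_1$ and $D_v\eta_2$ with $\eta_1$ and $\eta_2$. They have exactly one solution, and it is independent of $t$.

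So the pairs $(h,D)$ that satisfy the Gauss and Codazzi equations correspond bijectively to the pairs $(U,V)$ that satisfy (5).

### Step 4. The Ricci equation

In the frame $\eta_1,\eta_2$, the connection $D$ is pulled back from the $(u,v)$-rectangle. Hence both sides of the Ricci equation vanish when $X$ or $Y$ lies in $\Delta$, and only $(X,Y)=(\partial_u,\partial_v)$ matters.

Since $N$ has rank two, its $h$-skew endomorphisms are the multiples of
$$S\xi=h(\eta_2,\xi)\,\eta_1-h(\eta_1,\xi)\,\eta_2 .$$
Thus $R^D(\partial_u,\partial_v)=k_{UV}S$ for some function $k_{UV}$. On the other hand, (1) gives
$$A^h_\xi\partial_u=a\,h(\eta_1,\xi)\operatorname{grad}u,\qquad A^h_\xi\partial_v=b\,h(\eta_2,\xi)\operatorname{grad}v .$$
So the right side of the Ricci equation is $ab\langle\operatorname{grad}u,\operatorname{grad}v\rangle\,S\xi$. The coefficient of $S\xi$ does not depend on $(U,V)$, and the equation holds for $f$. Therefore the Ricci equation is equivalent to
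$$k_{UV}=k_{00}. \tag{8}$$

To compute $k_{UV}$, write
$$D_u\eta_1=p\,\eta_1+q\,\eta_2,\qquad D_v\eta_2=\tilde q\,\eta_1+\tilde p\,\eta_2 .$$
Take $\eta_1$-components in $k_{UV}S\eta_1=D_uD_v\eta_1-D_vD_u\eta_1$, using (7). The two terms $p\Lambda^v$ cancel, and we get
$$c\,k_{UV}=\partial_u\Lambda^v+\frac{\Lambda^u\Lambda^v}{c^2}-p_v-q\tilde q. \tag{9}$$

Put $\rho=\rho_{UV}$, so that $\det h=c^2e^{2\rho}$. Since $Dh=0$, the trace of the connection matrix is $\frac12d\ln\det h$. Hence
$$p+\Lambda^u=\rho_u+c_u/c .$$
Differentiating $h(\eta_1,\eta_2)=c$ in $u$ gives $c_u=(p+\Lambda^u)c+q\tau^u-\Lambda^u\tau^v/c$. This determines $q$, and $\tilde q$ follows by symmetry:
$$q=\frac1{\tau^u}\Big(\frac{\Lambda^u\tau^v}{c}-c\rho_u\Big),\qquad 
\tilde q=\frac1{\tau^v}\Big(\frac{\Lambda^v\tau^u}{c}-c\rho_v\Big).$$
Substituting $p,q,\tilde q$ in (9) yields
$$c\,k_{UV}=\partial_u\Lambda^v+\partial_v\Lambda^u-(\ln|c|)_{uv}-H_{UV}(\rho_{UV}).$$
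On the right, only the last term depends on $(U,V)$. Since $c\ne0$, equation (8) is equivalent to $H_{UV}(\rho_{UV})=H_{00}(\rho_{00})$. This proves Theorem 2. ∎

## 4. Complement: polar surfaces

Lemma 1 also gives a quick proof of the parametrization in [FF, Theorem 16]. Neither (H2) nor non-flatness is needed for it.

**Proposition 3.** *Let $g(u,v)\in\mathbb R^{n+2}$ and $\sigma(u,v)\in\mathbb R$ solve the same equation $w_{uv}=\Gamma^uw_u+\Gamma^vw_v$, with $g_u,g_v,g_{uu},g_{vv}$ pointwise linearly independent. Consider the $n$-manifold of triples $(u,v,z)$, with $z\in\mathbb R^{n+2}$, defined by*
$$\langle z,g_u\rangle=\sigma_u,\quad \langle z,g_v\rangle=\sigma_v,\quad \langle z,g_{uu}\rangle=\sigma_{uu},\quad \langle z,g_{vv}\rangle=\sigma_{vv}. \tag{10}$$
*Wherever the map $z$ is an immersion, it satisfies (H1) and has normal plane $\operatorname{span}\{g_u,g_v\}$. Conversely, every immersion satisfying (H1) is locally of this form.*

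*Proof.* The common equation and (10) give $\langle z,g_{uv}\rangle=\sigma_{uv}$. Differentiating the first two equations of (10) then gives $\langle dz,g_u\rangle=\langle dz,g_v\rangle=0$. So $g_u,g_v$ span the normal plane. The vector $g_{uv}$ is normal, while $g_{uu}$ and $g_{vv}$ are not. Hence $\ker A_{g_u}=\ker du$ and $\ker A_{g_v}=\ker dv$, which implies (H1).

Conversely, let $f$ satisfy (H1). By Lemma 1, $\partial_v\xi_2$ and $\partial_u\xi_1$ are normal. So the form $P\xi_2\,du+Q\xi_1\,dv$ is closed exactly when $P(u,v)$ and $Q(u,v)$ solve a system that expresses $P_v$ and $Q_u$ linearly in $P$ and $Q$. Picard iteration solves this Goursat problem with data $P(u,v_0)=Q(u_0,v)=1$. Near $(u_0,v_0)$ we obtain a surface $g$ with
$$g_u=P\xi_2,\qquad g_v=Q\xi_1,\qquad P,Q>0 .$$
Then $g_{uv}$ is normal to $f$, so $g_{uv}=\Gamma^ug_u+\Gamma^vg_v$ for some functions $\Gamma^u,\Gamma^v$. The components of $g_{uu}$ and $g_{vv}$ tangent to $f$ are nonzero multiples of $f_*\operatorname{grad}u$ and $f_*\operatorname{grad}v$. This gives the required independence.

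Since $dg$ takes values normal to $f$, the form $\langle f,dg\rangle$ is closed. It has no $dt_j$ terms, so it equals $d\sigma$ for some $\sigma(u,v)$. Differentiating again shows that each second derivative of $\sigma$ is the inner product of $f$ with the same derivative of $g$. Thus $\sigma$ solves the same equation as $g$, and $z=f$ satisfies (10). The immersion $(u,v,f)$ is then a local diffeomorphism from $M$ to the manifold (10). ∎

In terms of the metric induced by $g$, equations (10) say that $z=g_*\operatorname{grad}\sigma+\eta$, where $\eta$ is normal to $g$ and $A^g_\eta=\operatorname{Hess}\sigma$. This is the form given in [FF], where $g$ is called a *polar surface* of $f$.

The tangent planes of $g$ are the normal planes of $f$. So the Levi-Civita connection of $g$ pulls back to $\nabla^\perp$, and its unit coordinate fields are $\xi_2$ and $\xi_1$. In the setting of Theorem 2, the first fundamental form of $g$ in the coordinates $(u,v)$ therefore determines $\theta$, $\Lambda^u$ and $\Lambda^v$. This recovers the observation in [FF] that $\mathcal D_f$ depends only on the metric of the polar surface.

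## References

[DF] M. Dajczer and L. Florit, *Genuine rigidity of Euclidean submanifolds in codimension two*, Geom. Dedicata 106 (2004), 195–210.

[DFT1] M. Dajczer, L. Florit and R. Tojeiro, *On deformable hypersurfaces in space forms*, Ann. Mat. Pura Appl. 174 (1998), 361–390.

[DFT2] M. Dajczer, L. Florit and R. Tojeiro, *Euclidean hypersurfaces with genuine deformations in codimension two*, Manuscripta Math. 140 (2013), 621–643.

[DG] M. Dajczer and D. Gromoll, *Gauss parametrizations and rigidity aspects of submanifolds*, J. Differential Geom. 22 (1985), 1–12.

[DM] M. Dajczer and P. Morais, *Isometric rigidity in codimension two*, arXiv:0903.5528.

[DT] M. Dajczer and R. Tojeiro, *Submanifold Theory: Beyond an Introduction*, Universitext, Springer, 2019.

[FF] L. Florit and G. M. de Freitas, *Classification of codimension two deformations of rank two Riemannian manifolds*, Comm. Anal. Geom. 25 (2017); arXiv:1503.02624. Numbering follows the arXiv version.

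[G] D. Guajardo, *Genuine deformations of Euclidean hypersurfaces in higher codimensions I*, arXiv:2206.01241.
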